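# AN INFINITE-ORDER TRANSITION BETWEEN LINEAR AND NONLINEAR PROPAGATION OF INFORMATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spreading of a localized disturbance is studied in a stochastic model of coupled discontinuous maps with a constant expansion rate. Two phases are proved to exist. Up to a strictly positive critical strength of the discontinuity, finite disturbances travel exactly at the velocity of infinitesimal ones; beyond it, they are faster. The difference between the two velocities vanishes more rapidly than any power of the distance from the critical point. The quadratic law observed in continuous maps and established for deterministic fronts is therefore not universal. The transition is marked by a universal jump of the exponent which governs the excursions of the front beyond the linear light-cone.

&nbsp;

In a coupled-map lattice (CML), the velocity $v_{n\ell}$ of finite disturbances can exceed the velocity $v_\ell$ predicted by the tangent dynamics. Politi and Torcini [1] found numerically a transition between a phase I, where the two velocities coincide, and a phase II, where $\Delta v=v_{n\ell}-v_\ell>0$. They measured a power law for $\Delta v$, with an exponent $\gamma\simeq2$. The two phases were later identified with pulled and pushed fronts, and were also observed in discontinuous maps of constant slope [2–4]. For deterministic parabolic equations, Avery, Holzer and Scheel [5] have proved that pushed fronts generically bifurcate from pulled ones with $\gamma=2$. A disturbance in a chaotic medium, however, fluctuates, and their theory does not cover this case.

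This Letter deals with a stochastic rule for the distance $w_t^i\in[0,1]$ between two trajectories on the infinite chain,

$$
w_{t+1}^i=\begin{cases}1&\text{if } U_{t+1}^i\le b\,\bar w_t^i\\[2pt] F(\bar w_t^i)&\text{otherwise}\end{cases}\tag{1a}
$$

$$
\bar w_t^i=\frac\varepsilon2 w_t^{i-1}+(1-\varepsilon)w_t^i+\frac\varepsilon2 w_t^{i+1},\tag{1b}
$$

where $0<\varepsilon<1$, $w_0^i=\delta_{i,0}$, and the $U_t^i$ are independent and uniform in $(0,1)$. The first line of (1a) describes two trajectories falling on opposite sides of a discontinuity, with a probability proportional to their distance. We call this event a jump, and we call a site saturated if $w_t^i=1$. The control parameter is $b$. The function $F:[0,1]\to[0,1]$ is any nondecreasing concave function such that, for some $K>0$,

$$
ax-Kx^2\le F(x)\le ax,\qquad 1<a<2/\varepsilon .\tag{2}
$$

The simplest example is $F(x)=\min(1,ax)$.

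Rule (1) was introduced by Ginelli, Livi and Politi [6], with $F(x)=ax$ and $a<1$, to model the discontinuous limit of the lattice of Ref. [1]. We take it in the expanding range, where the two propagation mechanisms compete. Even the existence of phase I is not obvious. If the jumps are replaced by their average, the slope at the origin becomes $a+b$, which suggests $\Delta v>0$ for every $b>0$. The mean-field estimate of Ref. [2] for coupled Bernoulli maps likewise misses phase I.

We shall prove that the transition exists and that no finite exponent $\gamma$ describes it. The closest analogue that we know is the depinning of a disordered polymer. There, a transition of infinite order was predicted by Tang and Chaté [7] and by Derrida and Retaux [8], and proved for a recursive toy model in Ref. [9]. Rare-region arguments [10] give a quadratic bound for the polymer, and we borrow one of them below. The estimate which leads beyond every power law is Eq. (15).

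Let us first consider infinitesimal disturbances. When the initial amplitude tends to zero at fixed $t$, so does the probability of a jump, and the evolution reduces to $w_{t+1}^i=a\bar w_t^i$. The specific Lyapunov exponent and the linear velocity are thus

$$
\lambda(\mu)=\log a+\log(1-\varepsilon+\varepsilon\cosh\mu),\qquad
v_\ell=\min_{\mu>0}\frac{\lambda(\mu)}\mu=\frac{\lambda(\mu_0)}{\mu_0}=\lambda'(\mu_0).\tag{3}
$$

The minimizer $\mu_0$ exists and is unique, since $\mu\lambda'-\lambda$ increases from $-\log a<0$ to $-\log(a\varepsilon/2)>0$. Notice that $0<v_\ell<1$ and that $v_\ell$ does not depend on $b$.

For finite disturbances, fix a threshold $\theta\in(0,1]$. Let $i_r(t)$ be the rightmost site where $w\ge\theta$ has occurred up to time $t$, and set

$$
v_{n\ell}=\lim_{t\to\infty}i_r(t)/t .\tag{4}
$$

The left border behaves symmetrically. We call $i-v_\ell t$ the *lead* of site $i$ at time $t$. We denote by $Y_t$ the lead of the rightmost saturated site, with $Y_t=-\infty$ if there is none. The excursions beyond the light-cone are measured by

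$$
\sigma(b)=-\lim_{y\to\infty}\frac1y\log P(Y_t\ge y\text{ for some }t).\tag{5}
$$

The following statements hold for all $\varepsilon$ and $F$ as above.

(*i*) *For $b>0$, the limit (4) exists almost surely, is not random and does not depend on $\theta$. There is $b_c\in(0,2/\varepsilon]$ such that $\Delta v=0$ for $0<b\le b_c$ and $\Delta v>0$ for $b>b_c$.*

(*ii*) *The transition is of infinite order: for every $\gamma>0$ there is a constant $C_\gamma$ such that*

$$
0<\Delta v\le C_\gamma\,(b-b_c)^\gamma\qquad (b>b_c).\tag{6}
$$

(*iii*) *Let $\sigma_0=2\mu_0/3$. Then $\sigma_0\le\sigma\le\mu_0$ in phase I, while*

$$
\sigma(b_c)=\tfrac23\,\mu_0,\qquad \sigma(b)=0\quad(b>b_c).\tag{7}
$$

In the proofs, $c$ and $C$ denote positive constants which may change from line to line. They may depend on the model and on the auxiliary exponents, but not on times or leads.

We begin with two comparison properties. The first is monotonicity: for fixed $U$'s, rule (1) is nondecreasing both in the configuration and in $b$. If site $i$ is saturated at time $t$, we call its *copy* the solution started at time $t$ from that site alone and driven by the same $U$'s. The copy lies below the true field. If $t$ is a stopping time and $i$ is determined by the past, the copy is independent of the past and is distributed as a translate of the original process.

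Let $q_n(y)=P(Y_t\ge y\text{ for some }t\le n)$. By starting a copy when the lead $y$ is first attained, we get $q_{n+n'}(y+y')\ge q_n(y)q_{n'}(y')$, also for $n=n'=\infty$. Hence the limit (5) exists by Fekete's lemma, and

$$
\sigma=\inf_{n\ge1,\;y>0}\frac{-\log q_n(y)}y,\qquad q_\infty(y)\le e^{-\sigma y}\quad\text{for all real }y.\tag{8}
$$

Moreover, $\sigma<\infty$ for $b>0$, because $q_1(1-v_\ell)\ge\min(1,b\varepsilon/2)$.

The second property is subadditivity. If three configurations satisfy $w\le u+z$, they can be evolved jointly, each according to (1), so that the inequality persists. Indeed, their jump probabilities at a given site satisfy $p_w\le p_u+p_z$. Drive $w$ and $u$ with $U$, and drive $z$ with $(U-p_u)\bmod 1$. Given the past, the latter variables are again independent and uniform. If $w$ jumps, so does $u$ or $z$. If it does not, the inequality is preserved because $F$ is nondecreasing and concave, with $F(0)=0$.

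This allows us to control a change of $b$. For $s>0$ and $\kappa\ge0$, define

$$
A_t=E\sum_i w_t^i\,e^{s(i-v_\ell t)},\qquad S_N=\sum_{t=0}^N A_t,\qquad \chi(b,\kappa)=\sum_{t\ge0}e^{-\kappa t}A_t .\tag{9}
$$

Each $A_t$ is finite, since $w_t^i=0$ for $|i|>t$. Let $\tilde w$ be a process which uses the parameter $\tilde b_r$ in the step $r-1\to r$, and let $\tilde A_t$ be its weighted mass. We claim that, for any $b\ge0$,

$$
|\tilde A_t-A_t|\le e^s\sum_{r=1}^t|\tilde b_r-b|\,\tilde A_{r-1}A_{t-r}.\tag{10}
$$

To prove this, let $h_r(w)$ be the expected weighted mass at time $t$ for the process with parameter $b$ started from $w$ at time $r$. The function $h_r$ is nondecreasing and subadditive. On a single saturated site $j$ it equals $e^{s(j-v_\ell r)}A_{t-r}$. Let $\hat w_r$ be obtained from $\tilde w_{r-1}$ by one step with parameter $b$ and the same $U$'s. By the Markov property,

$$
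\tilde A_t-A_t=\sum_{r=1}^tE\,[h_r(\tilde w_r)-h_{r-1}(\tilde w_{r-1})]=\sum_{r=1}^tE\,[h_r(\tilde w_r)-h_r(\hat w_r)].
$$

The configurations $\tilde w_r$ and $\hat w_r$ are ordered. Given the past, they differ at $j$ with probability at most $|\tilde b_r-b|$ times the average (1b) of $\tilde w_{r-1}$ at $j$. Each such site changes $h_r$ by at most $e^{s(j-v_\ell r)}A_{t-r}$. Summing over $j$ and using $1-\varepsilon+\varepsilon\cosh s\le e^s$ gives (10).

Now take $\tilde b_r=b+\delta$ with $\delta>0$, multiply (10) by $e^{-\kappa t}$ and sum over $t\le N$. The truncated sum $\tilde\chi_N$ obeys $\tilde\chi_N\le\chi+\delta e^s\chi\tilde\chi_N$, as in the susceptibility bounds of percolation theory [11]. If $\delta e^s\chi\le1/2$, then $\chi(b+\delta,\kappa)\le2\chi<\infty$. A saturated site with lead at least $\kappa t/s$ has weight at least one in this sum, so almost surely there are only finitely many of them. Once the existence of (4) is established below, this gives

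$$
\delta\,e^s\chi(b,\kappa)\le\tfrac12\quad\Longrightarrow\quad\Delta v(b+\delta)\le\kappa/s .\tag{11}
$$

We next need three facts about the deterministic solution $g_t^i$ obtained for $b=0$. The first two express Bramson's logarithmic delay [12], whose coefficient is $3/(2\mu_0)=1/\sigma_0$.

Consider a branching random walk in which every particle has $B\ge1$ children, with $B$ bounded and of mean $a$. The children are independently displaced by $k=-1,0,1$ with probabilities $p_k=\varepsilon/2,\,1-\varepsilon,\,\varepsilon/2$. The probability $\pi_t^i$ that site $i$ is occupied at time $t$ obeys $\pi_{t+1}^i=H(\bar\pi_t^i)$, where

$$
H(x)=1-E(1-x)^B\le ax-P(B\ge2)\,x^2 .
$$

With $c_0=\min(1,P(B\ge2)/K)$, Eq. (2) gives $F(c_0x)\ge c_0H(x)$. By induction, $w\ge g\ge c_0\pi$.

We use the following known theorem [13]. Suppose that a supercritical branching random walk has bounded offspring and bounded displacements $V$, and that $E\sum e^V=1$ and $E\sum Ve^V=0$ in the first generation. Then, on survival, its maximum at time $t$ plus $\frac32\log t$ is a tight sequence.

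By (3), the theorem applies to $V=\mu_0(k-v_\ell)$, and our walk always survives. Thus the sum of $\pi_t^i$ over the sites with lead at least $-\sigma_0^{-1}\log t-C$ is at least $1/2$ for all $t\ge1$. Since $\bar w\ge(1-\varepsilon)w$, the conditional probability that none of these sites jumps at the next step is at most $\exp[-b(1-\varepsilon)c_0/2]$. Therefore, for $b>0$,

$$
P\big(Y_{t+1}\ge-\sigma_0^{-1}\log t-C\ \big|\ \text{history up to }t\big)\ge c\qquad(t\ge1).\tag{12}
$$

The second fact concerns $D_t$, the value of $A_t$ at $b=0$:

$$
D_t\le C\,t^{-s/\sigma_0}\log t\qquad(0<s<\mu_0,\ t\ge3).\tag{13}
$$

To see this, put $\varphi_t^i=g_t^ie^{\mu_0(i-v_\ell t)}$. Then $\varphi_t^i\le\sum_k\hat p_k\varphi_{t-1}^{i-k}$, where $\hat p_k=ap_ke^{\mu_0(k-v_\ell)}$ is a probability distribution of mean $v_\ell$. Set $R=\sigma_0^{-1}\log t$ and iterate this inequality backwards from a site of lead $y\ge-R$. Stop a path when its lead falls below $-R$. There $\varphi\le e^{-\mu_0R}=t^{-3/2}$, because $g\le1$. It follows that $\varphi_t^i\le t^{-3/2}+Q$, where $Q$ is the probability that the $\hat p$-walk goes from $0$ to $i$ in $t$ steps with its lead never below $-R$.

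A nondegenerate centred walk with bounded steps stays above $-r$ for $m$ steps with probability at most $C(1+r)/\sqrt m$. It ends at any prescribed point with probability at most $C/\sqrt m$. Apply the first standard bound to the initial third of the path and to the reversed final third, and the second to the middle third. We obtain

$$
\varphi_t^i\le C(1+R)(1+y+R)\,t^{-3/2},
$$

that is,

$$
g_t^ie^{sy}\le C(1+R)(1+y+R)\,e^{-(\mu_0-s)(y+R)}e^{-sR}.
$$

The sites with $y\ge-R$ therefore contribute at most $C(1+R)e^{-sR}$ to $D_t$. The others contribute at most $Ce^{-sR}$, since $g\le1$. This proves (13).

The third fact is that $D_t$ grows exponentially if $s>\mu_0$. Choose $v$ with $v_\ell<v<\lambda'(s)$. Expand $g_t^i$ as a sum over paths $i_r$, each step carrying the weight $ap_k$ times the ratio $F(x)/(ax)$ at $x=\bar g_{r-1}^{\,i_r}$. By concavity and (2), this ratio is at least $\max\{F(1)/a,\,1-Kx/a\}$. Comparison with the linear solution $e^{-\mu_0(i-v_\ell t)}$ shows that $x\le e^{-\mu_0(v-v_\ell)r}$ on paths with $i_r\ge vr$ for all $r$. On such paths the product of the ratios is bounded away from zero, so

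$$
D_t\ge c\,e^{[\lambda(s)-sv_\ell]t}\,P_s(i_r\ge vr\text{ for all }r).
$$

Here $P_s$ refers to the walk with step probabilities proportional to $p_ke^{sk}$. Its drift is $\lambda'(s)>v$, so the last probability is positive. Finally, $\lambda(s)>sv_\ell$ by (3).

The existence of the limit (4) follows from an argument of Kesten and Hammersley [14]. For integer $x\ge1$, let $\tau(x)\ge x$ be the first time at which a site $i\ge x$ is saturated. By (12), it has an exponential tail. Starting a copy shows that $\tau(x+x')$ is bounded by the sum of two independent variables distributed as $\tau(x)$ and $\tau(x')$. Hence $E\tau(x)/x$ converges, and

$$
E\left[\frac{\tau(2x)^2}{(2x)^2}\right]\le E\left[\frac{\tau(x)^2}{x^2}\right]-\frac12\,{\rm Var}\,\frac{\tau(x)}x .
$$

The variances are therefore summable along each sequence $x=2^kj$ with $j$ fixed. Along all these sequences, $\tau(x)/x$ converges almost surely to the limit of its mean. Since $\tau$ is monotone, taking $J\le j\le2J$ with $J$ large gives convergence along all the integers. This proves (4) for $\theta=1$.

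A site with $w\ge\theta$ becomes saturated at the next step with conditional probability at least $\min\{1,b(1-\varepsilon)\theta\}$. By the conditional Borel–Cantelli lemma, if such sites occur infinitely often beyond a line $i=vt$, infinitely many of them become saturated. The limit is thus the same for every $\theta$.

The event in (12) occurs infinitely often, so $\Delta v\ge0$. For $\sigma_0<s<\mu_0$, Eq. (13) gives $\chi(0,0)<\infty$, and (11) then yields $\Delta v=0$ for small $b>0$. For $b\ge2/\varepsilon$ the site $i=t$ is always saturated, so $v_{n\ell}=1>v_\ell$. As $\Delta v$ is nondecreasing, the number $b_c=\sup\{b:\Delta v=0\}$ has the properties stated in (*i*). Only the equality $\Delta v(b_c)=0$ remains, and it will follow from (6).

In order to study the transition, we first show that large excursions cannot be too frequent in phase I:

$$
\sigma(b)<\sigma_0\quad\Longrightarrow\quad\Delta v(b)>0 .\tag{14}
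$$

This is the rare-region strategy of Ref. [10], adapted to a front. Waiting for a favourable fluctuation costs only the logarithm of the waiting time.

Choose $n$ and $y>0$ with $q_n(y)=e^{-\sigma_1y}$ and $\sigma_1<\sigma_0$. Fix $k\ge1$ and put $L=kn+1$. The $j$-th trial, $j\ge1$, uses the steps between the times $jL$ and $(j+1)L$. It succeeds if the event in (12) occurs for $t=jL$ and the copy of the rightmost saturated site then gains a lead $ky$ within $kn$ steps. Each trial has conditional probability of success at least $ce^{-\sigma_1ky}$. The index $J$ of the first success thus satisfies $EJ\le e^{\sigma_1ky}/c$.

At a stopping time not larger than $(J+1)L$, we obtain a saturated site with lead at least $ky-\sigma_0^{-1}\log(JL)-C$. By Jensen's inequality, its mean lead is at least

$$
(1-\sigma_1/\sigma_0)\,ky-\sigma_0^{-1}\log(L/c)-C,
$$

which is positive for large $k$. Repeat the construction on the copy of this site, and so on. The increments of time and lead form independent, identically distributed pairs with finite positive means. The law of large numbers gives (14).

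By (8) and (14), $q_n(y)\le e^{-\sigma_0y}$ for all $b<b_c$. Now, $q_n(y)$ is continuous in $b$. Indeed, a pattern of jumps determines the field independently of $b$, so $q_n(y)$ is a finite sum of products of factors $\min(1,b\bar w)$ and $1-\min(1,b\bar w)$. The bound therefore persists at $b_c$, and $\sigma_0\le\sigma(b)<\infty$ for $0<b\le b_c$.

We now come to the central estimate. Let $0<b\le b_c$, and let $M_N(x)$ be the number of times $t\in\{0,\dots,N\}$ at which $Y_t\ge x$. For every $\alpha>0$,

$$
E\,M_N(x)\le C\,N^\alpha e^{-\sigma x}\qquad(x\text{ real},\ N\ge1).\tag{15}
$$

The reason is that each visit to the level $x$ offers a fresh opportunity to go further. Too many visits would produce excursions forbidden by (8). The cost of going further and the bound (8) involve the same exponent $\sigma$, so that almost nothing is lost in the comparison.

For the proof, it is enough to take $N\ge4$. Choose $n$ and $y>0$ such that $p=q_n(y)$ satisfies

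$$
e^{-(1+\alpha)\sigma y}\le p\le e^{-\sigma y}<1 .
$$

Fix $k\ge1$. Let $t_1$ be the first time with $Y_t\ge x$, and let $t_{j+1}$ be the first such time not smaller than $t_j+kn$. At each finite $t_j$, follow the copy of the rightmost saturated site. Call the trial successful if this copy gains a lead $ky$ within $kn$ steps. The outcome is known by the time $t_{j+1}$, and the conditional probability of success is at least $p^k$.

If $M_N(x)>knr$, at least $r$ trials are started. A success produces a lead of at least $x+ky$ in the original process. By (8), the probability that some trial succeeds is thus at most $e^{-\sigma(x+ky)}$. The probability that the first $r$ trials are started and all fail is at most

$$
P(t_1<\infty)(1-p^k)^r\le e^{-\sigma x}e^{-rp^k}.
$$

Taking $r=\lceil p^{-k}\log N\rceil$, we find

$$
P\big(M_N(x)>m_k\big)\le e^{-\sigma x}\left(e^{-\sigma ky}+\frac1N\right),\qquad m_k=kn\lceil p^{-k}\log N\rceil .\tag{16}
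$$

By (8), this also holds for $k=0$.

Let $k_*$ be the least integer with $p^{-k_*}\ge N$. Then $k_*\le C\log N$ and $m_{k_*}\ge N+1\ge M_N(x)$. For $k<k_*$ we have

$$
m_{k+1}\le Cp^{-k}\log^2N,\qquad p^{-k}<N,\qquad p^{-k}e^{-\sigma ky}\le e^{\alpha\sigma ky}\le p^{-\alpha k}\le N^\alpha .
$$

Consequently,

$$
E\,M_N(x)\le\sum_{k=0}^{k_*-1}m_{k+1}\,P\big(M_N(x)>m_k\big)\le C\,N^\alpha(\log N)^3e^{-\sigma x}.
$$

Since $\alpha$ is arbitrary, the logarithms can be absorbed, and (15) is proved.

This estimate controls the whole field. A site is saturated at time $t+1$ with conditional probability at least $cw_t^i$, and the sum of the weights over the saturated sites is bounded by a geometric series. Hence $A_t\le CEe^{sY_{t+1}}$. Moreover,

$$
\sum_{t=0}^NEe^{sY_t}=\int_{-\infty}^{\infty}se^{sx}\,EM_N(x)\,dx .
$$

We use $M_N\le N+1$ for $x<-\sigma^{-1}\log N$ and (15) elsewhere. For $0<s<\sigma$ and $N\ge1$, the result is

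$$
S_N\le CN^\beta,\qquad\beta=1-\frac s\sigma+\alpha .\tag{17}
$$

The exponent $\beta>0$ can be made arbitrarily small by taking $s$ close to $\sigma$ and $\alpha$ close to zero.

Let us apply (17) at $b=b_c$. For $0<\kappa\le1$,

$$
\chi(b_c,\kappa)=(1-e^{-\kappa})\sum_{N\ge0}e^{-\kappa N}S_N\le C_1\kappa^{-\beta}.
$$

For small $\delta$, the choice $\kappa=(2C_1e^s\delta)^{1/\beta}$ fulfils the condition in (11). Therefore

$$
\Delta v(b_c+\delta)\le C\delta^{1/\beta}.
$$

Choosing $\beta\le1/\gamma$ proves (6) near $b_c$, and the bound $\Delta v\le1$ extends it to all $b>b_c$. Monotonicity gives $\Delta v(b_c)=0$. Statements (*i*) and (*ii*) are thus established.

It remains to prove (*iii*). In phase II the lead is almost surely unbounded, so $\sigma=0$. In phase I we already know that $\sigma\ge\sigma_0$. If $\sigma$ exceeded $\mu_0$, Eq. (17) would hold for some $s>\mu_0$, contradicting the exponential growth of $D_t\le A_t$. Hence $\sigma\le\mu_0$.

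Suppose now that $\sigma=\sigma(b_c)>\sigma_0$. We derive a contradiction from a finite-time criterion in the spirit of Simon and Lieb [15]. Put $\rho=(\sigma/\sigma_0-1)/2$, so that $0<\rho\le1/4$. Choose $s<\sigma$ and $\alpha$ such that

$$
\beta<\rho<s/\sigma_0-1 .
$$

By (13), $\sum_{t\ge m}D_t\le C(1+m)^{-\rho}$ for all $m\ge0$.

Let $\tilde w$ be the process with parameter $b_c$ up to time $T$ and with no jumps afterwards. Below, $A_t$ and $S_N$ refer to $b_c$, so $\tilde A_t=A_t$ for $t\le T$. Applying (10) first with reference parameter $0$ and then with reference parameter $b_c$, we get

$$
\tilde A_t\le D_t+b_ce^s\sum_{r=1}^{\min(t,T)}A_{r-1}D_{t-r},\tag{18a}
$$

$$
A_t\le\tilde A_t+b_ce^s\sum_{r=T+1}^t\tilde A_{r-1}A_{t-r}.\tag{18b}
$$

Equation (18a) shows that $\sum_t\tilde A_t$ is finite and that

$$
\Phi_T\equiv b_ce^s\sum_{t\ge T}\tilde A_t\le C(1+T)^{-\rho}+C\sum_{r=1}^TA_{r-1}(1+T-r)^{-\rho}.
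$$

The average of $\Phi_T$ over $1\le T\le N$ is at most $CN^{-\rho}S_N\le CN^{\beta-\rho}$, which tends to zero. We can therefore fix $T$ with $\Phi_T<1$. Summing (18b) over $t\le N$ gives

$$
S_N\le\sum_{t\ge0}\tilde A_t+\Phi_TS_N
$$

for every $N$, whence $\chi(b_c,0)<\infty$. By (11), $\Delta v$ would then vanish slightly above $b_c$, contrary to the definition of $b_c$. This proves (7).

The delay of the critical front is also different from the deterministic one. By (7) and (15), the expected fraction of times $t\le N$ with $Y_t\ge-\zeta\log N$ tends to zero at $b_c$ for every $\zeta<3/(2\mu_0)$. By (12), it stays bounded away from zero for every $\zeta>3/(2\mu_0)$. In this sense the coefficient of the logarithmic delay is still $3/(2\mu_0)$ at the transition, whereas it drops to $1/(2\mu_0)$ for deterministic fronts [16].

In this Letter, the two phases observed in Ref. [1] have been established for a class of fluctuating fronts, and the transition between them has been shown to be of infinite order, with a universal jump of $\sigma/\mu_0$ from $2/3$ to $0$. The results concern the stochastic rule (1), whose tangent multiplier is constant. They do not contradict the value $\gamma\simeq2$ measured in Ref. [1] for a continuous map with fluctuating multipliers, but they show that this exponent is not a general property of information propagation. We have not determined the precise form of the essential singularity. It also remains a conjecture that deterministic lattices of discontinuous maps with constant slope, such as the Bernoulli maps of Ref. [2], behave in the same way. Equation (7) offers a test of this conjecture with no adjustable parameter.

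&nbsp;
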